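# Choose the solutions first: a short proof that functionals of ill-posed inverse problems are Hellinger discontinuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham and Rotnitzky proved that, for continuously distributed variables, a linear functional of the solution of a conditional moment equation is unbounded on every Hellinger neighbourhood of a nondegenerate law. This holds even under source conditions of arbitrary order. We give a short elementary proof that uses neither smoothing nor singular value decompositions. It shows more: the functional takes every real value in every such neighbourhood. We choose the solutions first, and then correct the law by an explicit kernel of rank at most two. The same correction proves two conjectures of Graham and Rotnitzky on failure of pathwise differentiability.

## 1. Introduction

### 1.1 Setting

We use the setting of Graham and Rotnitzky [GR]. The observation $(W,X,Z,D)$ lies in a bounded rectangle. Each coordinate ranges over an interval with Lebesgue measure or a finite set with counting measure, and $D$ takes finitely many values. Let $\lambda$ be the product measure, with each factor normalised to mass one.

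Fix $0<\ell<L$, and let $\mathcal R$ be the set of laws whose density satisfies
$$\ell<\operatorname{ess\,inf}p\le \operatorname{ess\,sup}p<L .$$
The $L^s$ norms of these laws are uniformly equivalent to those of $\lambda$. The Hellinger distance satisfies $H^2(P,P')\le\frac12\|p-p'\|_{L^1(\lambda)}$. Subscripts on $p$ denote marginal and conditional densities.

Two linear maps are given. The map $\widetilde m$ sends functions of $(X,D)$ to functions of $(W,X,D)$. The map $m$ sends functions of $(Z,D)$ to functions of $(W,Z,D)$. Their *representers* $\alpha_P(X,D)$ and $r_P(Z,D)$, when they exist in $L^2$, are defined by
$$E_P[\widetilde m(h)]=E_P[\alpha_Ph],\qquad E_P[m(q)]=E_P[r_Pq]\qquad(h,q\in L^2).$$
They depend only on the laws of $(W,X,D)$ and $(W,Z,D)$, which we call the *side marginals* of $P$.

Put $\mathcal E_Ph=E_P[h\mid Z,D]$, so that $\mathcal E_P^*q=E_P[q\mid X,D]$. The primal and dual equations are
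$$\mathcal E_Ph=r_P,\qquad \mathcal E_P^*q=\alpha_P. \tag{1}$$
Fix $\beta_h,\beta_q\ge0$. The model $\mathcal P$ consists of those $P\in\mathcal R$ for which the representers exist, both equations (1) have solutions in $L^2$, and the source conditions
$$r_P\in\operatorname{Ran}\,(\mathcal E_P\mathcal E_P^*)^{(\beta_h+1)/2},\qquad \alpha_P\in\operatorname{Ran}\,(\mathcal E_P^*\mathcal E_P)^{(\beta_q+1)/2} \tag{2}$$
hold. The target is $\varphi(P)=E_P[\alpha_Ph]=E_P[r_Pq]$, for any solutions $h,q$ of (1).

Assumption 6 of [GR] is equivalent to the following.

**(M)** The maps $\widetilde m$ and $m$ are bounded from $L^1(\lambda)$ to $L^1(\lambda)$.

We call an event $\{D=d\}$ a *stratum*. A law $P$ is *nondegenerate at $d_0$* if neither $\alpha_P(\cdot,d_0)$ nor $r_P(\cdot,d_0)$ is a.e. constant.

### 1.2 Previous results

The main theorem of [GR], their Theorem 1, is as follows. Assume (M), let $X$ and $Z$ be continuous, and let $P_0\in\mathcal P$ be nondegenerate at some $d_0$. Then there are $P_j\in\mathcal P$ with $H(P_j,P_0)\to0$ and $|\varphi(P_j)-\varphi(P_0)|\to\infty$.

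Theirs is the only proof I know. It rests on six supplementary lemmas (S.1–S.4, S.6, S.7). It first mollifies the density. It then proves uniform convergence of the singular expansion of the smoothed kernel, using Sobolev embedding, Sobolev interpolation and the Birman–Solomyak estimates. Finally it truncates the expansion, rotates two pairs of singular functions, adjoins further ones, and tunes their singular values.

Earlier, Smucler, Robins and Rotnitzky [SRR, Theorem 1] showed, for a related model, that some law outside the model is a limit of every level set of the target.

### 1.3 What is new

Our main contribution is a simpler proof of [GR, Theorem 1], in the following stronger form.

**Theorem A.** *Assume (M), and let $X$ and $Z$ each have a continuous coordinate. Let $P_0\in\mathcal R$ be nondegenerate at $d_0$. For every $y\in\mathbb R$ and $\varepsilon>0$ there is $P\in\mathcal P$ with $H(P,P_0)<\varepsilon$ and $\varphi(P)=y$.*

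Taking $y=j$ and $\varepsilon=1/j$ gives [GR, Theorem 1].

The proof is complete in Section 2. Besides linear algebra, it uses only $(L^1)^*=L^\infty$, convergence of dyadic averages, and dominated convergence. The idea is that a trial solution becomes exact after the operator is changed by roughly *residual divided by size of solution*. Adding a large null vector enlarges the trial solution without changing its residual, so the required change tends to zero.

The later sections are not needed for Theorem A.

- Section 3 deduces the tangent space theorem [GR, Theorem 2] and the finite discrete analogue of Theorem A.
- Section 4 removes (M) when $P_0\in\mathcal P$. It also proves [GR, Theorems 4 and 5] without their technical hypotheses, as conjectured there.
- Section 5 gives short proofs of the positive results [GR, Theorems 3 and 6].

**Borrowed ideas.** Step-function approximation is used for related impossibility results in [CSS] and [SRR]. From [GR] we take additive perturbations that preserve the side marginals, and the observation that finite rank makes (2) automatic. Formula (4) below is a version of Penrose's common solution of two matrix equations [P]; such formulas are familiar in backward error analysis [KPJ]. No result of these papers is assumed.

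## 2. Proof of Theorem A

We begin with three observations.

**Bounded representers.** Under (M), for every $P\in\mathcal R$ the functionals $E_P[\widetilde m(\cdot)]$ and $E_P[m(\cdot)]$ are bounded on $L^1(P)$. Hence $\alpha_P$ and $r_P$ exist and are bounded.

**Finite rank.** Say that $P$ has finite rank if $\mathcal E_P$ does. In that case $\mathcal E_P\mathcal E_P^*$ is positive definite on the finite-dimensional space $\operatorname{Ran}\mathcal E_P$ and zero on its orthogonal complement. All its positive powers therefore have range $\operatorname{Ran}\mathcal E_P$. The same argument applies to $\mathcal E_P^*$. So for a law of finite rank, solvability of (1) implies (2).

**Perturbing a law.** Let $Q\in\mathcal R$ have density $p$ and bounded representers $\alpha,r$. We work in one stratum at a time and suppress $d$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q_{X|d})$ or $L^2(Q_{Z|d})$. Put $\bar f=\langle f,1\rangle$ and $f^\circ=f-\bar f$.

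The operator $\mathcal E=\mathcal E_Q$ has the bounded kernel $p_{XZ|d}/(p_{X|d}\,p_{Z|d})$. Thus $\mathcal E$ and $\mathcal E^*$ map $L^2$ into $L^\infty$. They also preserve means. The kernel $(g\otimes e)(x,z)=g(x)e(z)$ acts by $h\mapsto\langle g,h\rangle e$, and its adjoint acts by $q\mapsto\langle e,q\rangle g$.

Suppose that, in each stratum, $\Delta$ is a finite sum of such kernels with bounded mean-zero factors. Define $Q+\Delta$ by the density
$$p+p_D\,p_{X|D}\,p_{Z|D}\,\Delta .$$
The added term integrates to zero in $x$, and also in $z$. So if $\|\Delta\|_\infty$ is small enough, $Q+\Delta$ lies in $\mathcal R$ and has the same side marginals as $Q$. It therefore has the same representers and inner products. Its operator is $\mathcal E+\Delta$.

Call a pair $h(x),q(z)$ of $L^2$ functions *compatible* if
$$\bar h=\bar r,\qquad \bar q=\bar\alpha,\qquad \langle\alpha,h\rangle=\langle r,q\rangle. \tag{3}$$

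**Lemma 1.** *Let $(h,q)$ be compatible. The residuals $\rho=r-\mathcal Eh$ and $\sigma=\alpha-\mathcal E^*q$ are bounded, have mean zero, and satisfy $\langle\sigma,h\rangle=\langle\rho,q\rangle=:c$. If $\langle g,h\rangle=\langle e,q\rangle=1$, then*
$$\Delta=g\otimes\rho+\sigma\otimes e-c\,g\otimes e \tag{4}$$
*satisfies $(\mathcal E+\Delta)h=r$ and $(\mathcal E+\Delta)^*q=\alpha$.*

*Proof.* The claims about $\rho$ and $\sigma$ follow from (3), the properties of $\mathcal E$ just noted, and $\langle\mathcal Eh,q\rangle=\langle h,\mathcal E^*q\rangle$. Finally, $\Delta h=\rho+ce-ce=\rho$ and $\Delta^*q=cg+\sigma-cg=\sigma$. ∎

### Step 1. Pass to finite rank

Let $\Pi_n^X$ average in $x$ over the cells of the $n$th dyadic partition of the range of $X$. Discrete coordinates are split into singletons. Let $P_n$ have density $p_n=\Pi_n^Xp_0$.

Averaging preserves upper and lower bounds, so $P_n\in\mathcal R$. Also $p_n\to p_0$ a.e. and in $L^1$. Since $p_n$ is a step function of $x$, the law $P_n$ has finite rank.

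We check that $P_n$ is nondegenerate at $d_0$ for large $n$. The law of $(W,Z,D)$ is unchanged, so $r_{P_n}=r_{P_0}$. For $\alpha$, put $I=1\{D=d_0\}$ and $\psi=I\alpha_{P_0}$. For every $P\in\mathcal R$,
$$P(D=d_0)^2\operatorname{Cov}_P(\alpha_P,\psi\mid D=d_0)=E_P[I]\,E_P[\widetilde m(\psi)]-E_P[\psi]\,E_P[\widetilde m(I)].$$
This is positive at $P_0$. The four integrands on the right are fixed and integrable, so by dominated convergence it is positive at $P_n$ for large $n$. Hence $\alpha_{P_n}(\cdot,d_0)$ is not constant.

Fix such a $Q=P_n$ with $H(Q,P_0)<\varepsilon/2$. From now on, $\alpha,r,\mathcal E$ and the inner products are those of $Q$.

### Step 2. Choose trial solutions with value $y$

In each stratum $d\ne d_0$ take the constants $h=\bar r$ and $q=\bar\alpha$. In stratum $d_0$ take
$$h=\bar r+\tau\frac{\alpha^\circ}{\|\alpha^\circ\|^2},\qquad q=\bar\alpha+\tau\frac{r^\circ}{\|r^\circ\|^2}. \tag{5}$$
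There $\langle\alpha,h\rangle=\langle r,q\rangle=\bar\alpha\bar r+\tau$, so the pair is compatible in every stratum. The quantity $E_Q[\alpha h]$ is affine in $\tau$, with slope $Q(D=d_0)>0$. Choose $\tau$ so that $E_Q[\alpha h]=y$.

### Step 3. Make them exact

In each stratum choose bounded unit vectors $u(x)$ and $v(z)$ with
$$\mathcal Eu=0,\quad\langle\alpha,u\rangle=\langle h,u\rangle=0,\qquad\quad \mathcal E^*v=0,\quad\langle r,v\rangle=\langle q,v\rangle=0. \tag{6}$$
They exist because $\mathcal E$ has finite rank, so (6) imposes finitely many homogeneous linear conditions on infinite-dimensional spaces of bounded functions. Both have mean zero, since $\mathcal E$ and $\mathcal E^*$ preserve means.

For every $N>0$, the pair $(h+Nu,\,q+Nv)$ is compatible and has the same residuals $\rho,\sigma$ as $(h,q)$. It also has the same $c$, because $\langle\sigma,u\rangle=\langle\alpha,u\rangle-\langle q,\mathcal Eu\rangle=0$. Apply Lemma 1 to this pair with $g=u/N$ and $e=v/N$. The correction is
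$$\Delta_N=\frac{u\otimes\rho+\sigma\otimes v}{N}-\frac{c\;u\otimes v}{N^2},$$
which tends to zero uniformly as $N\to\infty$.

For large $N$, therefore, $P=Q+\Delta_N$ lies in $\mathcal R$ and $H(P,P_0)<\varepsilon$. It has finite rank, and $h+Nu$ and $q+Nv$ solve (1) at $P$. Hence $P\in\mathcal P$, and
$$\varphi(P)=E_Q[\alpha(h+Nu)]=y.$$
This proves Theorem A. ∎

## 3. Two immediate consequences

A path $(P_t)_{t\ge0}$ has *score* $s$ if $t^{-1}(\sqrt{p_t}-\sqrt{p_0})\to\frac12s\sqrt{p_0}$ in $L^2(\lambda)$ as $t\downarrow0$. Moving each $P_t$ by at most $t^2$ in Hellinger distance does not change the score. The *tangent space* of a model is the closed linear span of the scores of its paths.

**Corollary B** ([GR, Theorem 2]). *Assume (M), and let $X$ and $Z$ each have a continuous coordinate. The tangent space of $\mathcal P$ at any $P_0\in\mathcal P$ consists of all mean-zero functions in $L^2(P_0)$.*

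*Proof.* Use the constant trial solutions in every stratum. The construction then needs no nondegeneracy, and shows that $\mathcal P$ is Hellinger dense in $\mathcal R$. For bounded mean-zero $s$, the path $(1+ts)p_0$ lies in $\mathcal R$ for small $t$ and has score $s$. Move each of its laws by at most $t^2$ into $\mathcal P$. Such $s$ are dense among the mean-zero functions. ∎

**The finite discrete case** ([GR, Lemma 3(a)]). Let $X$ and $Z$ take finitely many values. Let $P_0\in\mathcal P$ be nondegenerate at $d_0$, with neither $\mathcal E$ nor $\mathcal E^*$ injective in that stratum. Take $Q=P_0$, and keep the other strata and their solutions unchanged.

In stratum $d_0$, every null vector of $\mathcal E$ is orthogonal to $1,\alpha\in\operatorname{Ran}\mathcal E^*$, and hence to the $h$ of (5). The same holds on the dual side. So (6) can be met, and Steps 2 and 3 give every value of $\varphi$ in every neighbourhood of $P_0$.

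## 4. Removing technical hypotheses

Step 1 changes one side marginal. A more careful approximation keeps both.

**Lemma 2.** *Every $P\in\mathcal R$ is a Hellinger limit of finite-rank laws $Q_n$ with the following properties.*

1. *Each $Q_n$ has the same side marginals as $P$.*
2. *Their densities take values in a fixed compact subinterval of $(\ell,L)$.*
3. *For all $h,q\in L^2$, we have $\mathcal E_{Q_n}h\to\mathcal E_Ph$ and $\mathcal E^*_{Q_n}q\to\mathcal E^*_Pq$ in $L^\infty$.*

*Proof.* Fix $d$ and regard $p$ as a function of $(w,x,z)$, chosen to obey its essential bounds everywhere. In this proof a subscript lists the variables that have not been integrated out. Define $\Pi_n^Z$ in the same way as $\Pi_n^X$.

Put $f=p_{XZ}$, and choose positive $\delta=\delta_n\to0$ with $\|\Pi_n^Xf-f\|_1\le\delta^3$. By Markov's inequality, $S=\{|\Pi_n^Xf-f|>\delta\}$ has measure at most $\delta^2$. Let $A$ be the set of $x$, and $B$ the set of $z$, at which the section of $S$ has measure greater than $\delta$. Both have measure at most $\delta$. Define
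$$p'=\begin{cases}\Pi_n^Zp&\text{if }x\in A,\\ \Pi_n^Xp&\text{if }x\notin A,\text{ and either }z\in B\text{ or }(x,z)\in S,\\ p+\Pi_n^Xf-f&\text{otherwise.}\end{cases}$$
Then $\inf p-\delta\le p'\le\sup p+\delta$ and $\|p'-p\|_1\to0$. The kernel $p'_{XZ}=1_A\Pi_n^Zf+1_{A^c}\Pi_n^Xf$ has finite rank.

We claim that $\eta=p-p'$ satisfies, for all $h,q\in L^2$,
$$\sup_{w,z}\Big|\int\eta h\,d\lambda_X\Big|\to0,\qquad \sup_{w,x}\Big|\int\eta q\,d\lambda_Z\Big|\to0. \tag{7}$$
Since $\eta$ is uniformly bounded, a set of measure at most $2\delta$ contributes $O(\sqrt\delta)$ to either integral. If $z\notin B$, then $|\eta|\le\delta$ outside such a set of $x$. If $z\in B$, then $\eta=p-\Pi_n^Xp$ outside $A$, and
$$\Big|\int(p-\Pi_n^Xp)h\,d\lambda_X\Big|=\Big|\int p\,(h-\Pi_n^Xh)\,d\lambda_X\Big|\le L\|h-\Pi_n^Xh\|_1\to0 .$$
This gives the first limit. For the second, if $x\notin A$ then $|\eta|\le\delta$ outside a set of $z$ of measure at most $2\delta$. If $x\in A$ then $\eta=p-\Pi_n^Zp$, and the same estimate applies.

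Taking $h=q=1$ in (7) shows that $\eta_{WX}$, $\eta_{WZ}$ and $\eta_W$ tend to zero uniformly. For large $n$, let $Q_n$ have density
$$p'+\eta_{WX}+\eta_{WZ}-\eta_W .$$
This restores both side marginals exactly, and adds at most two to the rank of the kernel. Property 2 follows from the bounds on $p'$, and property 3 follows from (7). ∎

If $P_0\in\mathcal P$, its representers are bounded by (1). Lemma 2 can then replace Step 1. Hence **for $P_0\in\mathcal P$, Theorem A holds without (M), and $P$ can be given the same side marginals as $P_0$.**

We turn to the norm-bounded models of [GR]. Fix $C>0$, and call a solution of (1) *small* if its norm is less than $C$ in every stratum. Let $\mathcal P_h$ consist of the laws in $\mathcal P$ with a small primal solution. Let $\mathcal P_{hq}$ consist of those that also have a small dual solution.

A parameter is *pathwise differentiable* at $P_0$ in a model if one bounded linear map of the score gives its derivative along every path in the model that has a score.

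**Theorem C.** *Let $P_0\in\mathcal M$ be nondegenerate at $d_0$, and suppose $\mathcal E_{P_0}$ is not injective in that stratum. Then $\varphi$ is not pathwise differentiable at $P_0$ in $\mathcal M$ in either of the following cases:*

*(a) $\mathcal M=\mathcal P_h$, and $Z$ has a continuous coordinate;*

*(b) $\mathcal M=\mathcal P_{hq}$, and $\mathcal E^*_{P_0}$ is not injective in stratum $d_0$.*

Theorems 4 and 5 of [GR] assume in addition that the relevant null spaces contain nonzero bounded functions. Their Theorem 4 also assumes two summability conditions on the singular functions, and injectivity of the adjoint. The authors conjecture that the boundedness and summability conditions can be relaxed.

*Proof.* Every law below has the side marginals of $P_0$. So the inner products and the bounded functions $\alpha,r$ are fixed. We use the fact that a bounded function can be given arbitrary inner products with finitely many linearly independent $L^2$ functions.

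**Claim.** Let $P=P_0+\Gamma\in\mathcal R$, where $\Gamma$ vanishes outside stratum $d_0$. Suppose $P$ has a small primal solution $h$ and, in case (b), a small dual solution $q$. Then $P$ is a Hellinger limit of laws in $\mathcal M$ at which $h$ is a primal solution.

In case (b), the pair $(h,q)$ is compatible. In case (a), choose $q$ compatible with $h$: use the formula for $q$ in (5), with suitable $\tau$, in stratum $d_0$, and a dual solution of $P_0$ elsewhere.

Take $Q_n\to P$ from Lemma 2, and let $\rho_n,\sigma_n,c_n$ be the quantities of Lemma 1 at $Q_n$. Then $\rho_n\to0$ uniformly, and so $c_n\to0$. In each stratum fix a bounded mean-zero $g$ with $\langle g,h\rangle=1$. If $h$ is constant there, then $\rho_n=0$ and $c_n=0$, and (4) works with $g=0$.

- In case (b), $\sigma_n\to0$ uniformly too. Fix $e$ for $q$ just as we fixed $g$ for $h$.
- In case (a), take $v_n$ as in (6) for $Q_n$. Replace $q$ by $q+N_nv_n$, and put $e=v_n/N_n$. Choose $N_n$ so large that $(\sigma_n-c_ng)\otimes e\to0$ uniformly.

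In both cases (4) gives corrections $\Delta_n\to0$ uniformly. For large $n$, the law $Q_n+\Delta_n$ lies in $\mathcal R$, has finite rank, and has the required solutions. This proves the Claim.

Now work in stratum $d_0$, with $\mathcal E=\mathcal E_{P_0}$. For bounded mean-zero $g,e$, the path $P_0+t\,g\otimes e$ has a score $s(g,e)$ that is bilinear in $(g,e)$. Suppose this path meets the hypothesis of the Claim for small $t$, with primal solution $h_t$. Moving each law by at most $t^2$ gives a path in $\mathcal M$ with score $s(g,e)$, along which $\varphi=E_{P_0}[\alpha h_t]$.

Suppose that $\varphi$ has a pathwise derivative $\Lambda$. We first show that $\Lambda s(g,e)=0$ for all such $g,e$.

Choose distinct small primal solutions $h^1,h^2$ at $P_0$. The functions $1,h^1,h^2$ are linearly independent, because $\mathcal E$ sends $1$, $h^1$, $h^2-h^1$ to $1$, $r$, $0$, and $r$ is not constant. So we can write $g=g^1+g^2$, where each $g^i$ is bounded, has mean zero, and is orthogonal to $h^i$. In case (b), split $e=e^1+e^2$ in the same way, using distinct small dual solutions $q^1,q^2$. In case (a), put $e^1=e$ and $e^2=0$.

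Along $P_0+t\,g^i\otimes e^j$ the function $h^i$ remains a solution, and so does $q^j$ in case (b). Hence $\Lambda s(g^i,e^j)=0$. Summing over $i$ and $j$ gives $\Lambda s(g,e)=0$.

Finally take $g=\mathcal E^*r^\circ$ and $e=\mathcal E\alpha^\circ$. Let $h_0,q_0$ be the minimum-norm solutions at $P_0$, and put $\theta_t=t/(1+t\langle\mathcal E\alpha^\circ,r^\circ\rangle)$. Since $\langle g,h_0\rangle=\|r^\circ\|^2$ and $\langle e,q_0\rangle=\|\alpha^\circ\|^2$, substitution shows that
$$h_t=h_0-\theta_t\|r^\circ\|^2\alpha^\circ,\qquad q_t=q_0-\theta_t\|\alpha^\circ\|^2r^\circ$$
solve (1) at $P_0+t\,g\otimes e$. They satisfy the required norm bounds for small $t$. Therefore
$$\Lambda s(g,e)=-P_0(D=d_0)\,\|r^\circ\|^2\|\alpha^\circ\|^2\ne0,$$
a contradiction. ∎

## 5. The positive results

Both positive results of [GR] follow quickly from identity (8) below, which is a form of the decomposition in their proof of Theorem 6. Write $h_P$ for the minimum-norm primal solution, and put $h_0=h_{P_0}$. Let $q_0$ be any dual solution at $P_0$.

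**Theorem D** ([GR, Theorems 3 and 6]). *Let $P_0\in\mathcal M\subseteq\mathcal P_h$, and regard $\alpha_P$ and $r_P$ as $L^2$-valued parameters on $\mathcal M$.*

*(i) If they are Hellinger continuous at $P_0$, so is $\varphi$.*

*(ii) Suppose they are pathwise differentiable at $P_0$. Suppose also that either $\mathcal E_{P_0}$ is injective, or $h_P=(\mathcal E_P^*\mathcal E_P)^{\beta/2}\omega_P$ on $\mathcal M$ with $\beta>0$ and $\sup_P\|\omega_P\|_{L^2(P)}<\infty$. Then $\varphi$ is pathwise differentiable at $P_0$. If $\widetilde m(h_0)$ and $m(q_0)$ lie in $L^2$, its derivative at a score $s$ is $E_{P_0}[s\{\widetilde m(h_0)+m(q_0)-h_0q_0\}]$.*

*Proof.* Let $(\cdot,\cdot)$ be the inner product of $L^2(\lambda)$. Put
$$a_P=p_{XD}\,\alpha_P,\qquad b_P=p_{ZD}\,r_P,\qquad F_Ph=p_{ZD}\,\mathcal E_Ph.$$
In each stratum $F_P$ has kernel $p_{XZD}$. By Cauchy–Schwarz, $p\mapsto F_P$ is the restriction of a bounded linear map from $L^2(\lambda)$ to operators with the operator norm.

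Let $\delta$ denote the difference between the values at $P$ and at $P_0$. From $F_Ph_P=b_P$ and $F_{P_0}^*q_0=a_{P_0}$ we get
$$\varphi(P)-\varphi(P_0)=(\delta a,h_P)+(\delta b,q_0)-(\delta F\,h_P,q_0). \tag{8}$$
Here $\delta a=p_{XD}\,\delta\alpha+\alpha_{P_0}\,\delta p_{XD}$, and similarly for $\delta b$. The functions $\alpha_{P_0},r_{P_0}$ are bounded, and the $h_P$ are uniformly bounded in $L^2$.

(i) We have $\|\delta p\|_2^2\le8L\,H^2(P,P_0)$. So $\delta a$, $\delta b$ and $\delta F$ tend to zero as $P\to P_0$, and (8) gives the result.

(ii) Take a path with score $s$, and abbreviate the subscript $P_t$ to $t$. The densities are uniformly bounded and converge in measure, so
$$\delta p/t=(\sqrt{p_t}+\sqrt{p_0})(\sqrt{p_t}-\sqrt{p_0})/t\to sp_0\quad\text{in }L^2.$$
Hence $\delta a/t$, $\delta b/t$ and $\delta F/t$ converge in norm. Their limits $\dot a,\dot b,\dot F$ are bounded linear functions of $s$.

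We show that $h_t\to h_0$ weakly. Any weak subsequential limit $h_*$ satisfies $F_{P_0}h_*=b_{P_0}$. This settles the injective case.

In the other case we may assume $\beta\le1$, because $\mathcal E_t$ is a contraction. Let $u\in\ker\mathcal E_{P_0}$. Hölder's inequality in an eigenbasis of $\mathcal E_t^*\mathcal E_t$ gives, with norms in $L^2(P_t)$,
$$|E_{P_t}[h_tu]|\le\|\omega_t\|\,\|(\mathcal E_t^*\mathcal E_t)^{\beta/2}u\|\le\|\omega_t\|\,\|\mathcal E_tu\|^\beta\|u\|^{1-\beta}\to0 .$$
So $h_*$ is a solution orthogonal to $\ker\mathcal E_{P_0}$ in $L^2(P_0)$. That is, $h_*=h_0$.

Dividing (8) by $t$ now gives the derivative $(\dot a,h_0)+(\dot b,q_0)-(\dot Fh_0,q_0)$, which is bounded and linear in $s$. This is also the derivative of $t\mapsto E_{P_t}[\widetilde m(h_0)+m(q_0)-h_0q_0]$. Since $h_0q_0\in L^2(\lambda)$ by Fubini's theorem, the stated formula follows. ∎
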